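\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\newcommand{\LT}{\Lsc(\T,\overline{\N})}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1.}}

\begin{document}
\title{Classifying unitary elements of AF-algebras by Riesz interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

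\begin{abstract}
Cantier has shown that every weakly semiprojective unital $\Cu$-morphism from
$\LT$ to the Cuntz semigroup of a unital AF-algebra comes from a unitary, unique
up to approximate unitary equivalence. We give a short proof in which existence
and uniqueness both follow from Riesz interpolation in $\K_0$, with no reduction
to finite-dimensional algebras. Weak semiprojectivity is not needed as a
hypothesis, and it turns out to hold automatically.
\end{abstract}
\maketitle

\section{Introduction}

The Cuntz semigroup classifies positive elements of $C^*$-algebras of stable
rank one, by work of Ciuperca and Elliott \cite{CE} and of Robert and Santiago
\cite{RS}. For unitary elements the corresponding statement is false in general,
but Cantier conjectured in \cite{C22} that it holds in unital AF-algebras. He
proved uniqueness there. In \cite{C23} he proved existence for those
$\Cu$-morphisms that are \emph{weakly semiprojective}, and left open whether all
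of them are \cite[Remark 3.8(ii)]{C23}.

We give a simpler proof of the main theorem of \cite{C23} (Theorem 3.5 and
Corollary 3.7 there), including the uniqueness part, in the following stronger
form. Here $\varphi_u\colon C(\T)\to A$ is the functional calculus of $u$.

\begin{thm*}
Let $A$ be a unital AF-algebra. Every $\Cu$-morphism $\alpha\colon\LT\to\Cu(A)$
with $\alpha(1_\T)=[1_A]$ equals $\Cu(\varphi_u)$ for a unitary $u\in A$, and $u$
is unique up to approximate unitary equivalence.

Moreover, every such $\alpha$ is weakly semiprojective.
\end{thm*}

The existing proof goes through matrix algebras, where it constructs diagonal
lifts and matches eigenvalues by the marriage theorem \cite[Theorem 5.11]{C22}.
To get there it must move data to a finite stage of an inductive limit. This is
done by \cite[Lemma 5.7]{C22} for uniqueness and by weak semiprojectivity for
existence, with errors measured in a discrete semimetric on $\Cu$-morphisms.

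We use none of these steps. Up to conjugation, a unitary with finite spectrum is
described by its distribution function, an increasing step function
$P\colon\R\to\K_0(A)$ with $P(t+1)=P(t)+[1_A]$. For existence we choose the values
of $P$ one at a time by interpolation. For uniqueness one more interpolation
gives a constant that makes two such functions interlace. The argument never
leaves $A$, so it applies unchanged to the unitaries connected to the identity in
any unital $C^*$-algebra of real rank zero and stable rank one.

Several ideas come from earlier work. Obtaining an exact lift as the limit of a
Cauchy sequence of approximate ones is standard, and is also the last step in
\cite{C23}. Hu and Lin \cite{HL} combine the marriage theorem with interpolation
to compare normal elements of simple algebras. Our Lemma \ref{lma:models} is a
finite-spectrum version of the symmetry and continuity of their distance $D_c$.
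Elliott and Liu \cite{EL} use interpolation to compare positive elements. An,
Elliott and Liu \cite{AEL} lift $\Cu$-morphisms over compact planar sets by a
tracial argument, which requires simplicity and strict comparison. Our
construction of $P$ imitates the extension of Lipschitz functions \cite{McS},
carried out point by point. Shifting a distribution function by a constant is
the usual device in optimal transport on the circle; see \cite{DSS}.

\section{Preliminaries}

\topic{Cuntz semigroups}
We use the standard terminology of \cite{CEI}. In a $\Cu$-semigroup, increasing
sequences have suprema, every element is the supremum of a $\ll$-increasing
sequence, and addition respects $\ll$ and such suprema. An element $x$ is
\emph{compact} if $x\ll x$. A $\Cu$-morphism preserves $0$, addition, order,
$\ll$ and suprema of increasing sequences.

We identify $\T$ with $\R/\Z$ through $e(t):=e^{2\pi it}$, so that it has
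circumference $1$. For $S\subseteq\T$ and $r>0$ we put
$S_r:=\{x\in\T\mid\dist(x,S)<r\}$. The rank function identifies $\Cu(C(\T))$ with
the semigroup $\LT$ of lower semicontinuous functions. A $\Cu$-morphism
$\alpha\colon\LT\to\Cu(A)$ is \emph{unital} if $\alpha(1_\T)=[1_A]$. We write
$\alpha(U):=\alpha(1_U)$ for open $U\subseteq\T$.

For a unitary $u\in A$ we put $\alpha_u:=\Cu(\varphi_u)$. Thus
$\alpha_u(\{f>0\})=[f(u)]$ for $f\in C(\T)_+$. If a unitary $v$ has finite
spectrum, then $\mu_v(S):=[1_S(v)]$ is defined for every $S\subseteq\T$, and
$\alpha_v(f)=\sum_{x\in\spec(v)}f(x)\mu_v(\{x\})$ for $f\in\LT$.

\topic{Projections and interpolation}
From now on, $A$ is a unital $C^*$-algebra of real rank zero and stable rank one,
for instance a unital AF-algebra. It need not be separable. Let $V(A)$ be its
monoid of classes of projections, and let $\UU_0(A)$ be the identity component of
its unitary group $\UU(A)$. We need only the following facts about $A$, all
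elementary in the AF case.

\begin{itemize}
\item[(F1)] $V(A)$ is cancellative \cite[\S6.5]{B}. It is both the positive cone
of the ordered group $\K_0(A)$ and a submonoid of compact elements of $\Cu(A)$,
and the two orders agree on it. Any decomposition $[1_A]=d_1+\dots+d_n$ in $V(A)$
is realized by projections $p_1,\dots,p_n\in A$ with sum $1_A$, and any two such
families are conjugate by a unitary.
\item[(F2)] Every element of $\Cu(A)$ is the supremum of an increasing sequence
in $V(A)$ \cite[Corollary 5]{CEI}.
\item[(F3)] $\K_0(A)$ has Riesz interpolation \cite{Z}: if two finite nonempty
families satisfy $g_i\leq h_j$ for all $i,j$, then there is $c$ with
$g_i\leq c\leq h_j$ for all $i,j$.
\item[(F4)] The closure of the set of unitaries with finite spectrum is
$\UU_0(A)$ \cite{L}. If $A$ is AF, this is all of $\UU(A)$.
\end{itemize}

\section{Unitary Elements and their Models}

In this section $\alpha\colon\LT\to\Cu(A)$ is a unital $\Cu$-morphism. We
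approximate it by unitaries with finite spectrum, which we call models. We show
that arbitrarily precise models exist and that any two precise models are almost
conjugate. The classification follows by taking a limit.

\begin{dfn}
Let $r>0$. An \emph{$r$-model of $\alpha$} is a unitary $v\in A$ with finite
spectrum such that
\[
\mu_v(S)\leq\alpha(S_r)\qquad\text{for all }S\subseteq\T.
\]
\end{dfn}

A unitary conjugate of an $r$-model is an $r$-model, and an $r$-model is an
$r'$-model for every $r'\geq r$.

\begin{lma}\label{lma:models}
\textup{(i)} If $v$ is an $r$-model of $\alpha$, then $\alpha(U)\leq\mu_v(U_r)$
for every open $U\subseteq\T$.

\textup{(ii)} If $g\ll h$ in $\LT$, there is $r>0$ such that every $r$-model $v$
of $\alpha$ satisfies $\alpha(g)\leq\alpha_v(h)$ and $\alpha_v(g)\leq\alpha(h)$.

\textup{(iii)} Let $u\in\UU(A)$ and $r>0$. Every unitary with finite spectrum that
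is close enough to $u$ is an $r$-model of $\alpha_u$.
\end{lma}

\begin{proof}
(i) Put $S:=\T\setminus U_r$, so that $S_r$ and $U$ are disjoint. If $a\in V(A)$
and $a\leq\alpha(U)$, then $a+\mu_v(S)\leq\alpha(U)+\alpha(S_r)\leq[1_A]$. By (F1)
we get $a\leq[1_A]-\mu_v(S)=\mu_v(U_r)$. Now apply (F2).

(ii) Let $H_{k,m}$ be the open set of points whose closed $1/m$-ball lies in
$\{h\geq k\}$. The functions $\sum_{k=1}^m1_{H_{k,m}}$ increase to $h$, so one of
them dominates $g$. Fix this $m$ and put $r:=1/m$. Since
$(H_{k,m})_r\subseteq\{h\geq k\}$, part (i) and the definition of a model give
\[
\alpha(H_{k,m})\leq\alpha_v(\{h\geq k\})\qquad\text{and}\qquad
\alpha_v(H_{k,m})\leq\alpha(\{h\geq k\}).
\]
Sum over $1\leq k\leq m$.

(iii) The functions $f_S:=\max(0,1-\dist(\cdot,S)/r)$, for
$\emptyset\neq S\subseteq\T$, are uniformly bounded and equicontinuous. By the
Arzel\`a--Ascoli theorem, there are finitely many trigonometric polynomials such
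that each $f_S$ is within $1/3$ of one of them. Hence, for $v$ close enough to
$u$, we have $\|f_S(u)-f_S(v)\|<1$ for all $S$ at once. The projection
$p:=1_S(v)$ satisfies $pf_S(v)p=p$, so $pf_S(u)p$ is invertible in $pAp$.
Therefore $\mu_v(S)=[p]\leq[f_S(u)]=\alpha_u(S_r)$.
\end{proof}

\topic{Existence of models}
We look for a distribution function whose increments are bounded by values of
$\alpha$. These bounds satisfy a triangle inequality, which is what allows a
partial solution to be extended to one more point.

\begin{prop}\label{prop:existence}
For every integer $n\geq2$, the morphism $\alpha$ has a $1/n$-model.
\end{prop}

\begin{proof}
For integers $i\leq j$, let $f_{i,j}\in\LT$ count the lifts of a point of $\T$
that lie in the open interval $(\frac in,\frac{j+1}n)$. Put
$D_{i,j}:=\alpha(f_{i,j})$. The corresponding relations between the $f_{i,j}$ give
\begin{equation}\label{eq:D}
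D_{i+n,j+n}=D_{i,j},\qquad D_{i,j+n}=D_{i,j}+[1_A],\qquad
D_{i,j}\leq D_{i,k}+D_{k,j}\quad(i\leq k\leq j).
\end{equation}
For $g\in\K_0(A)$ and $x\in\Cu(A)$, write $g\preceq x$ if $g\leq a\leq x$ for some
$a\in V(A)$. We construct $P\colon\Z\to\K_0(A)$ such that
\begin{equation}\label{eq:P}
P(i+n)=P(i)+[1_A]\qquad\text{and}\qquad P(j)-P(i)\preceq D_{i,j}\quad(i\leq j).
\end{equation}
Given the first condition and \eqref{eq:D}, the second only has to be checked for
$0<j-i<n$, and only up to translating the pair $(i,j)$ by multiples of $n$.

Start with $P(mn):=m[1_A]$ for $m\in\Z$. Suppose that $P$ is defined and satisfies
\eqref{eq:P} on a nonempty union $E$ of residue classes modulo $n$, and let
$k\notin E$. Let $i$ and $j$ range over the elements of $E$ with $k-n<i<k<j<k+n$.
For each such pair there is $c_{i,j}\in V(A)$ with
\[
P(j)-P(i)\leq c_{i,j}\leq D_{i,j}\leq D_{i,k}+D_{k,j}.
\]
The $c_{i,j}$ are compact and finite in number. So (F2) provides $a_i\leq D_{i,k}$
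and $b_j\leq D_{k,j}$ in $V(A)$ with $c_{i,j}\leq a_i+b_j$ for all $i,j$. Thus
$P(j)-b_j\leq P(i)+a_i$, and by (F3) we can choose $P(k)$ with
\[
P(j)-b_j\leq P(k)\leq P(i)+a_i\qquad\text{for all }i,j.
\]
Then $P(k)-P(i)\preceq D_{i,k}$ and $P(j)-P(k)\preceq D_{k,j}$. Setting
$P(k+mn):=P(k)+m[1_A]$ extends \eqref{eq:P} to $E\cup(k+n\Z)$. After $n-1$ steps,
$P$ is defined on $\Z$.

Put $d_k:=P(k)-P(k-1)$. Since $f_{k,k+n-1}\leq1_\T$, we have
\[
[1_A]-d_k=P(k+n-1)-P(k)\preceq D_{k,k+n-1}\leq[1_A],
\]
so $d_k\geq0$. Also $d_1+\dots+d_n=[1_A]$. Realize this decomposition by
projections $p_k$ as in (F1), and let $v:=\sum_{k=1}^ne(k/n)p_k$.

It suffices to check that $\mu_v(S)\leq\alpha(S_{1/n})$ for subsets $S$ of the grid
$\frac1n\Z/\Z$. If $S$ is the whole grid, then $S_{1/n}=\T$ and this is clear.
Otherwise $S$ splits into maximal runs $I=\{\frac{i+1}n,\dots,\frac jn\}$ of
cyclically consecutive points, with $0<j-i<n$. Each run satisfies
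\[
\mu_v(I)=P(j)-P(i)\leq D_{i,j}=\alpha(I_{1/n}).
\]
The arcs $I_{1/n}$ are pairwise disjoint with union $S_{1/n}$, so we conclude by
adding these inequalities.
\end{proof}

\topic{Uniqueness of models}
A distribution function on the circle is determined only up to an additive
constant. Interpolation selects the right one.

\begin{prop}\label{prop:uniqueness}
Let $n\geq2$ be an integer and let $v,w$ be $\frac1{4n}$-models of $\alpha$. Then
there is a unitary $z\in A$ with $\|zwz^*-v\|\leq4\pi/n$.
\end{prop}

\begin{proof}
Put $r:=\frac1{2n}$. By Lemma \ref{lma:models}(i), we have
$\mu_v(S)\leq\alpha(S_{r/2})\leq\mu_w(S_r)$ for all $S\subseteq\T$. Choose
$P,Q\colon\R\to\K_0(A)$ such that, for $s\leq t$,
\[
P(t)-P(s)=\sum_{s<x\leq t}\mu_v(\{x\}),\qquad
Q(t)-Q(s)=\sum_{s<x\leq t}\mu_w(\{x\}),
\]
where the real number $x$ is read modulo $1$. If $s\leq t<s+1$, then taking for
$S$ the arc $(s,t]$ gives $P(t)-P(s)\leq Q(t+r)-Q(s-r)$, that is,
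\[
P(t)-Q(t+r)\leq P(s)-Q(s-r).
\]
Each side is a $1$-periodic function with finitely many values. So the inequality
holds for all $s,t\in\R$, and (F3) gives a single $c\in\K_0(A)$ between the two
sides. After replacing $Q$ by $Q+c$, we have $Q(t-r)\leq P(t)\leq Q(t+r)$ for all
$t$. In particular,
\[
\cdots\leq P(0)\leq Q(r)\leq P(2r)\leq Q(3r)\leq\cdots.
\]
Write $R_k:=P(kr)$ for even $k$ and $R_k:=Q(kr)$ for odd $k$. Then
$R_{k+2n}=R_k+[1_A]$. By (F1), there is a unitary $y\in A$ with spectrum in
$r\Z/\Z$ and $\mu_y(\{kr\})=R_k-R_{k-1}$ for all $k$.

For the arc $J_k:=((k-1)r,(k+1)r]$ we get $\mu_y(J_k)=R_{k+1}-R_{k-1}$. This equals
$\mu_v(J_k)$ for odd $k$, and $\mu_w(J_k)$ for even $k$. The arcs
$J_1,J_3,\dots,J_{2n-1}$ partition $\T$. By (F1), some conjugate $y'$ of $y$ has the
same spectral projections $p_k:=1_{J_k}(v)$ as $v$ on these arcs. Both $y'$ and $v$
are then within $2\pi r$ of $\sum_{k\text{ odd}}e(kr)p_k$, so $\|y'-v\|\leq4\pi r$.
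Using $J_2,J_4,\dots,J_{2n}$ instead, we find a conjugate of $y$ within $4\pi r$ of
$w$. Hence a conjugate of $w$ is within $8\pi r=4\pi/n$ of $v$.
\end{proof}

\topic{The classification}
It remains to pass to the limit.

\begin{thm}\label{thm:main}
Let $A$ be a unital $C^*$-algebra of real rank zero and stable rank one, and let
$\alpha\colon\LT\to\Cu(A)$ be a unital $\Cu$-morphism. Then $\alpha=\alpha_u$ for
some $u\in\UU_0(A)$, and any two such elements of $\UU_0(A)$ are approximately
unitarily equivalent.
\end{thm}

\begin{proof}
By Proposition \ref{prop:existence}, $\alpha$ has a $2^{-m-2}$-model $v_m$ for each
$m\geq1$. By Proposition \ref{prop:uniqueness}, we may conjugate $v_2,v_3,\dots$ in
turn so that $\|v_{m+1}-v_m\|\leq4\pi/2^m$. Then $(v_m)_m$ converges to some
$u\in\UU_0(A)$.

For every $r>0$, the unitary $v_m$ is eventually an $r$-model of both $\alpha$ and
$\alpha_u$, by Lemma \ref{lma:models}(iii). Given $g\ll h$ in $\LT$, choose $g'$ with
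$g\ll g'\ll h$. For large $m$, Lemma \ref{lma:models}(ii) gives
\[
\alpha(g)\leq\alpha_{v_m}(g')\leq\alpha_u(h)\qquad\text{and}\qquad
\alpha_u(g)\leq\alpha_{v_m}(g')\leq\alpha(h).
\]
Letting $g$ increase to $h$, we obtain $\alpha(h)=\alpha_u(h)$.

Now suppose that $u,u'\in\UU_0(A)$ satisfy $\alpha_u=\alpha_{u'}=\alpha$, and let
$n\geq2$. By (F4) and Lemma \ref{lma:models}(iii), each of $u,u'$ is within $1/n$ of
a $\frac1{4n}$-model of $\alpha$. Proposition \ref{prop:uniqueness} then gives a
unitary $z$ with $\|zu'z^*-u\|\leq(4\pi+2)/n$.
\end{proof}

\section{Weak Semiprojectivity}

To recover the formulation of \cite{C23}, we check that restricting to weakly
semiprojective morphisms changes nothing. The definition is
\cite[Definition 3.4]{C23}.

\begin{dfn}
A $\Cu$-morphism $\alpha\colon S\to T$ is \emph{weakly semiprojective} if the
following holds. Let $W=\varinjlim(W_i,\nu_{ij})$ be an inductive limit in $\Cu$,
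with canonical maps $\nu_i\colon W_i\to W$. Let $\tau\colon T\to W$ be a
$\Cu$-morphism and let $F\subseteq S$ be finite. Then there are an index $i$ and a
$\Cu$-morphism $\beta\colon S\to W_i$ such that $\nu_i\beta(g)\leq\tau\alpha(h)$ and
$\tau\alpha(g)\leq\nu_i\beta(h)$ for all $g,h\in F$ with $g\ll h$.
\end{dfn}

We use two standard properties of these limits \cite[Lemma 3.8]{TV}.
\begin{itemize}
\item[(L1)] If $a'\ll a$ and $b$ in $W_i$ satisfy $\nu_i(a)\leq\nu_i(b)$, then
$\nu_{ij}(a')\ll\nu_{ij}(b)$ for some $j\geq i$.
\item[(L2)] If $c'\ll c$ in $W$, then $c'\ll\nu_i(a)\ll c$ for some $i$ and some
$a\in W_i$.
\end{itemize}

\begin{prop}\label{prop:wsp}
Every unital $\Cu$-morphism $\alpha\colon\LT\to\Cu(A)$ is weakly semiprojective.
\end{prop}

\begin{proof}
Let $W$, $\tau$ and $F$ be given. We first recall why a compact $c\in W$ has a
compact lift. By (L2), $c=\nu_i(a)$ for some $a\in W_i$. Since $c$ is compact, there
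are $b\ll a'\ll a$ with $\nu_i(b)=c$. By (L1), we have
$\nu_{ij}(a')\ll\nu_{ij}(b)\leq\nu_{ij}(a')$ for some $j$. So $\nu_{ij}(a')$ is a
compact lift of $c$.

By Proposition \ref{prop:existence} and Lemma \ref{lma:models}(ii), there is a
unitary $v$ with finite spectrum such that $\alpha_v(g)\leq\alpha(h)$ and
$\alpha(g)\leq\alpha_v(h)$ for all $g\ll h$ in $F$. Lift the finitely many compact
elements $\tau(\mu_v(\{x\}))$, $x\in\spec(v)$, to compact elements $t_x$ of a common
$W_i$, and set
\[
\beta(f):=\sum_{x\in\spec(v)}f(x)\,t_x.
\]
This is a $\Cu$-morphism, because evaluation at $x$ is one, and so is the map
$\overline{\N}\to W_i$, $m\mapsto mt_x$, for compact $t_x$. Since
$\nu_i\beta=\tau\alpha_v$, it has the required property.
\end{proof}

For AF-algebras $\UU_0(A)=\UU(A)$, so Theorem \ref{thm:main} and Proposition
\ref{prop:wsp} prove the theorem of the introduction. We can restate it as follows.

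\begin{cor}\label{cor:AF}
Let $A$ be a unital AF-algebra. The map $u\mapsto\Cu(\varphi_u)$ induces a bijection
from the approximate unitary equivalence classes of unitaries of $A$ onto the set of
weakly semiprojective unital $\Cu$-morphisms $\LT\to\Cu(A)$. This set contains every
unital $\Cu$-morphism $\LT\to\Cu(A)$.
\end{cor}

\section{Closing Remarks}

In \cite{C23}, the bijection of Corollary \ref{cor:AF} is expressed by saying that
$\Cu\colon\mathcal{T}\star\mathrm{AF}\to\Cu_{\mathrm{wsp}}$ classifies unitary
elements. That assertion concerns only the unital arrows from $C(\T)$ to AF-algebras,
and this is how we read it. Arrows between AF-algebras need not induce weakly
semiprojective morphisms. A unital embedding $M_{2^\infty}\to M_{6^\infty}$ does not,
since $\Cu(M_{6^\infty})$ is a limit of copies of $\overline{\N}$ and every
$\Cu$-morphism $\Cu(M_{2^\infty})\to\overline{\N}$ vanishes on $[1]$. This does not
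affect the classification, because by Corollary \ref{cor:AF} the ordinary functor
$\Cu$ already classifies unitary elements of unital AF-algebras, as conjectured in
\cite{C22}.

Real rank zero cannot be dropped from Theorem \ref{thm:main}. The examples of
\cite[\S4.1 and \S5.2]{C23} show that uniqueness fails in
$C([0,1])\otimes M_{2^\infty}$ and in the Jiang--Su algebra.

\end{document}
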